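# A short self-contained proof that non-decreasing subsequences are weak

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patey proved that every computably bounded function, of any complexity, is non-decreasing on an infinite set that avoids a given cone. More generally, the set can avoid the constant-bound enumerations of a given class. His proofs invoke the pigeonhole theorems of Dzhafarov–Jockusch and of Liu, and the cone avoidance basis theorem. We prove both statements at full strength by one short argument that uses none of these results, only compactness and the existence of ultrafilters. Strong cone avoidance and strong constant-bound enumeration avoidance for the pigeonhole principle follow as special cases.

## 1. Introduction

### The theorem

Let $\mathcal D_{k,n}$ be the finite collection of all sets of at most $k$ binary strings of length $n$. Given a class $Q\subseteq 2^{\mathbb N}$, call a set $D$ of strings *correct* if some member of $Q$ extends some string in $D$. A *$k$-enumeration* of $Q$ is a sequence of correct sets $D_n\in\mathcal D_{k,n}$ ($n\in\mathbb N$), given by canonical indices. A *constant-bound enumeration* is a $k$-enumeration for some $k$.

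**Theorem** (Patey [8, Theorems 2.4 and 2.1]). *Let $C\subseteq\mathbb N$, and let $f:\mathbb N\to\mathbb N$ be bounded by a $C$-computable function.*

1. *If $Q\subseteq 2^{\mathbb N}$ has no $C$-computable constant-bound enumeration, then $f$ is non-decreasing on an infinite set $G$ such that $Q$ has no $G\oplus C$-computable constant-bound enumeration.*
2. *If $A\not\le_T C$, then $f$ is non-decreasing on an infinite set $G$ such that $A\not\le_T G\oplus C$.*

No definability assumption is made on $f$, $Q$ or $A$.

This is the main weakness theorem of [8]. Part (2) answers the question of Dzhafarov and Schweber that motivated that paper. Part (1) shows that the principle $\mathsf{CNS}$, "every computably bounded $\Delta^0_2$ function is non-decreasing on an infinite set", implies neither $\mathsf{ACA}_0$ nor $\mathsf{WWKL}_0$.

### Previous proofs

The simplest proofs I know of are those in [8]. They are two separate forcing constructions, and each takes the case where $f$ has finite range as a black box.

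- The proof of (1) uses Liu's theorem [5] that the pigeonhole principle has strong constant-bound enumeration avoidance.
- The proof of (2) uses the Dzhafarov–Jockusch theorem [3] that the pigeonhole principle has strong cone avoidance. It also uses the cone avoidance basis theorem [4].

Each black box is itself proved by forcing, and Liu's is the main result of a 22-page paper. Monin and Patey [7] later gave new proofs of pigeonhole theorems by partition genericity, treating constant-bound enumerations of $\Pi^0_1$ classes. These concern the finite-range case. Patey's general criteria for cone avoidance [9] rest on the analysis of the thin set theorems, so they do not give a shorter route.

### What is new

The theorem is Patey's; the proof is new. In [8], the reservoir of each forcing condition must itself be computationally weak, and the black boxes are needed to keep it so. We put no computability requirement on reservoirs. Instead, we describe the sets that would obstruct the construction and show that finitely many of them cannot cover $\mathbb N$. We then take all reservoirs from an ultrafilter that contains none of them.

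This removes all three black boxes. It also removes the following parts of the argument in [8]:

- one of the two constructions;
- the counter of non-constant functions, and the extra alternative it adds to each density lemma;
- the combinatorics of $k$-partitions of families of clopen sets.

Several ingredients are borrowed. Quantifying over all functions below a computable bound, and carrying finitely many such functions in a condition, come from [8]. Quantifying over all finite covers is standard [10, 1, 5]. Step 1 adapts the minimal largeness classes of Monin and Patey [6]; Dorais [2] had earlier used partition regular classes of reservoirs. To my knowledge, the new ingredients are the Lemma in Step 2 and its use to choose the ultrafilter.

Sections 2 and 3 contain the whole proof. An independent appendix gives short proofs of the two other principal results of [8] about $\mathsf{CNS}$.

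## 2. Proof of part (1)

Fix $C$, $f$ and $Q$ as in (1). In this section, "computable" and "c.e." are relative to $C$, and all Turing functionals have free access to $C$. A computation with a finite oracle $F$ counts as convergent only if it makes no query to $F$ above $\max F$ (and none at all if $F=\emptyset$). It is therefore preserved by end-extensions of $F$.

The letter $S$ always denotes a finite set of computably bounded functions, of arbitrary complexity. Put
$$M(X,S)=\{E\subseteq X: E\text{ is finite and every }g\in S\text{ is non-decreasing on }E\}.$$
This set shrinks when $X$ shrinks or $S$ grows.

A *family* is a set of finite subsets of $\mathbb N$. A set $X$ *avoids* a family $W$ if $M(X,S)\cap W=\emptyset$ for some $S$.

### Step 1. A maximal collection

Call a collection $T$ of c.e. families *unavoidable* if $\mathbb N$ is not a finite union of sets each of which avoids some member of $T$.

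A set avoids $V_t=\{\{x\}:x>t\}$ exactly when it is contained in $[0,t]$. So $\{V_t:t\in\mathbb N\}$ is unavoidable. Starting from this collection, go through the c.e. families one at a time, adding each one if the result is still unavoidable.

A finite cover involves only finitely many families, so the final collection is unavoidable. It is maximal by construction. Call it $T$.

### Step 2. Bad sets

Call $X\subseteq\mathbb N$ *bad* if there are $k$, $S$, and uniformly c.e. families $W_{n,D}$ (for $n\in\mathbb N$ and $D\in\mathcal D_{k,n}$) such that:

- **(a)** for every $n$, there is a $D$ with $W_{n,D}\in T$;
- **(b)** whenever $M(X,S)$ meets $W_{n,D}$, the set $D$ is correct.

In Step 4, $W_{n,D}$ will consist of the finite sets that make a given functional output $D$ on input $n$. Then (a) obstructs forcing divergence, and (b) obstructs forcing an error.

**Lemma.** *$\mathbb N$ is not a finite union of bad sets.*

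*Proof.* Suppose $\mathbb N=X_1\cup\dots\cup X_m$, where $X_j$ is bad with witnesses $k_j$, $S_j$ and $(W^j_{n,D})$. Write $\bigcup_jS_j=\{g_1,\dots,g_r\}$, and let $b$ be a computable function bounding every $g_i$. Let $K$ be the space of all tuples
$$(Y_1,\dots,Y_m,h_1,\dots,h_r)\quad\text{with}\quad Y_1\cup\dots\cup Y_m=\mathbb N\quad\text{and}\quad h_1,\dots,h_r\le b.$$
This is a product of uniformly computable finite sets, one for each $x\in\mathbb N$.

Say that $(D_1,\dots,D_m)\in\prod_j\mathcal D_{k_j,n}$ is *accepted at $n$* if, for every point of $K$, there is a $j$ with
$$M(Y_j,\{h_1,\dots,h_r\})\cap W^j_{n,D_j}\neq\emptyset.$$
We make three observations.

*Acceptance is c.e., uniformly in $n$.* By compactness, it holds if and only if, for some $t$, every point of $K$ has a witness $E\subseteq[0,t]$ that enters the relevant family within $t$ steps. For fixed $t$, this is a finite check.

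*For each $n$, some tuple is accepted.* By (a), choose each $D_j$ so that $W^j_{n,D_j}\in T$. A point of $K$ refuting acceptance would give a cover of $\mathbb N$ in which each $Y_j$ avoids $W^j_{n,D_j}$. This is impossible because $T$ is unavoidable.

*In every accepted tuple, some $D_j$ is correct.* Apply the definition of acceptance to the point $(X_1,\dots,X_m,g_1,\dots,g_r)$, and use (b).

Given $n$, search for a tuple accepted at $n$ and output $D_1\cup\dots\cup D_m$. This is a computable $(k_1+\dots+k_m)$-enumeration of $Q$, contrary to hypothesis. ∎

### Step 3. The ultrafilter

By the Lemma, the complements of the bad sets have the finite intersection property. So there is an ultrafilter $\mathcal U$ on $\mathbb N$ containing no bad set.

Any set that avoids some $W\in T$ is bad: take $k=0$ and $W_{n,\emptyset}=W$, so that (b) holds vacuously. Hence $\mathcal U$ contains no such set. In particular, it contains no finite set. We need two more properties.

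**(U1)** *Every c.e. family $W\notin T$ is avoided by some set in $\mathcal U$.*

By maximality of $T$, we can cover $\mathbb N$ by finitely many sets, each avoiding a member of $T\cup\{W\}$. One of these sets lies in $\mathcal U$. It avoids no member of $T$, so it avoids $W$.

**(U2)** *For every $g:\mathbb N\to\mathbb N$, the set $R_g=\{x:\{y:g(y)\ge g(x)\}\in\mathcal U\}$ lies in $\mathcal U$.*

This is clear if $R_g=\mathbb N$. Otherwise $\{y:g(y)<g(x)\}\in\mathcal U$ for some $x$. Then $g$ is constant on some $Y\in\mathcal U$, and $Y\subseteq R_g$.

### Step 4. The construction

A *condition* is a triple $(F,X,S)$, where $F$ is finite and $X\in\mathcal U$ lies entirely above $F$. Its *continuations* are the sets $F\cup E$ with $E\in M(X,S)$. We use two moves.

- *Restrict:* shrink $X$ within $\mathcal U$, and possibly enlarge $S$.
- *Append $E\in M(X,S)$:* replace $F$ by $F\cup E$, and replace $X$ by
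$$X_E=\{y\in X: y>x\text{ and }g(y)\ge g(x)\text{ for all }x\in E,\ g\in S\}.$$

If $X\subseteq R_g$ for every $g\in S$, then $X_E\in\mathcal U$, so appending yields a condition. Neither move creates new continuations, since $E'\in M(X_E,S)$ implies $E\cup E'\in M(X,S)$.

Start with $(\emptyset,\mathbb N,\{f\})$. Devote one stage to each pair $(\Gamma,k)$, where $\Gamma$ is a Turing functional and $k\in\mathbb N$.

At that stage, first use (U2) to restrict $X$ to $X\cap\bigcap_{g\in S}R_g$. Then append one element of $X$. For the resulting condition $(F,X,S)$, define the uniformly c.e. families
$$W_{n,D}=\{E:\Gamma^{F\cup E}(n){\downarrow}=D\}\qquad(n\in\mathbb N,\ D\in\mathcal D_{k,n}).$$
Since $X\in\mathcal U$, it is not bad. So (a) or (b) fails for these data.

- **If (b) fails,** some $E\in M(X,S)$ makes $\Gamma^{F\cup E}(n)$ converge to an incorrect set, for some $n$. Append $E$.
- **Otherwise (a) fails.** Then for some $n$, none of the finitely many families $W_{n,D}$ is in $T$. Apply (U1) to each of them. Intersect $X$ with the resulting sets, and add their witnessing functions to $S$. Now $M(X,S)$ meets none of these families. So no continuation makes $\Gamma$ output an element of $\mathcal D_{k,n}$ on input $n$.

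Let $G$ be the union of the sets $F$. It is infinite, because each stage adds an element. For every condition in the construction, all sufficiently long finite initial segments of $G$ are continuations of that condition.

Applied to the first condition, this shows that $f$ is non-decreasing on $G$. Applied at the end of stage $(\Gamma,k)$, it gives an $n$ such that $\Gamma^G(n)$ does not converge to a correct element of $\mathcal D_{k,n}$. Thus $G\oplus C$ computes no constant-bound enumeration of $Q$. This proves (1). ∎

## 3. Part (2) and consequences

*Proof of (2).* Take $Q=\{A\}$. Suppose $(D_n)$ is a $C$-computable $k$-enumeration of $Q$. Then the tree
$$\{\sigma:\sigma{\upharpoonright}n\in D_n\text{ for all }n\le|\sigma|\}$$
is $C$-computable and has at most $k$ paths, one of which is $A$. So $A$ is an isolated path and $A\le_TC$, a contradiction.

Hence (1) applies. The resulting $G\oplus C$ does not compute $A$, since $A$ computes a $1$-enumeration of $Q$. ∎

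If $f$ has finite range, then it is constant on a tail of $G$. So the two pigeonhole theorems used as inputs in [8] have been proved along the way.

**Corollary** [8]. *Over $\mathsf{RCA}_0$, $\mathsf{CNS}$ implies neither $\mathsf{WWKL}_0$ nor $\mathsf{ACA}_0$.*

*Proof.* For each $i=\langle e,k\rangle$, put $n=i+k+2$. If $\varphi_e(n){\downarrow}=D\in\mathcal D_{k,n}$, remove from $2^{\mathbb N}$ all extensions of strings in $D$. This removes measure at most $k2^{-n}\le 2^{-i-2}$. What remains is a $\Pi^0_1$ class $Q$ of measure at least $1/2$ with no computable constant-bound enumeration.

Iterating (1) gives a Turing ideal that satisfies $\mathsf{CNS}$ and contains no constant-bound enumeration of $Q$. It therefore contains no member of $Q$. So $\mathsf{WWKL}_0$ fails in it, and hence so does $\mathsf{ACA}_0$. ∎

## Appendix. Two companion results

Nothing here is used above. Both proofs use classical basis theorems of Jockusch and Soare [4].

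### A. Low₂ solutions

The proof in [8] uses a uniform pigeonhole theorem and an infinite tower of PA degrees. We avoid both by running the first-jump control of [1] on several stems at once.

**Theorem A** [8, Theorem 4.4]. *Suppose $f\le_TC'$ is bounded by a $C$-computable function $b$, and $P$ has PA degree relative to $C'$. Then $f$ is non-decreasing on an infinite set $G$ with $(G\oplus C)'\le_TP$.*

*Proof.* We suppress $C$. We use two standard facts about a low set $Z$, both uniform in a lowness index for $Z$ (see [4, 1]).

- $\emptyset'$ decides whether a given $\Pi^0_1(Z)$ class of functions below $b$ is empty. If it is not, $\emptyset'$ finds a lowness index of $Z\oplus g$ for some member $g$.
- Given finitely many $Z$-computable sets, at least one of them infinite, $P$ selects an infinite one.

The construction is $P$-computable. We maintain an infinite set $X$ and a finite set $S$ with $X\oplus S$ low, and a threshold $m$. For each $j\in\{0,\dots,m-1,\infty\}$, we also maintain a finite stem $F_j$ below $X$ and a counter $e_j$.

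For $j<m$, we keep $f$ equal to $j$ on $F_j$. On $F_\infty$, we keep $f$ non-decreasing and at most $m$. Initially $X=\mathbb N$, $S=\emptyset$ and $m=0$. New stems are empty and new counters are $0$.

For $g\le b$, put $X^g_j=\{x\in X:g(x)=j\}$ for $j<m$, and $X^g_\infty=\{x\in X:g(x)\ge m\}$. At each step, ask whether some $g\le b$ satisfies
$$\Phi_{e_j}^{F_j\cup E}(e_j){\uparrow}\qquad\text{for all }j\text{ and all }E\in M(X^g_j,S\cup\{g\}).$$

*If so,* choose such a $g$ with $X\oplus S\oplus g$ low, and select $j$ with $X_j^g$ infinite. Replace $(X,S)$ by $(X^g_j,S\cup\{g\})$. Record "$e_j$ diverges" for stem $j$, and increment $e_j$.

*If not,* the displayed statement fails for $g=f$. Use $\emptyset'$ to find $j$ and $E$ witnessing this. Up to a finite set, $X$ is covered by $X_E$ and the sets $\{y\in X:g(y)<g(x)\}$ for $g\in S$ and $x\in E$. Replace $X$ by an infinite member of this list.

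If the selected member is $X_E$, add $E$ to $F_j$, record "$e_j$ converges", and increment $e_j$. If moreover $j=\infty$, raise $m$ as needed to bound $f$ on $F_\infty$.

A step that makes no record leaves $S$ unchanged. It strictly lowers $\sup g[X]\in\mathbb N\cup\{\infty\}$ for some $g\in S$, and raises none of these suprema. So infinitely many steps make a record. If $e_\infty$ stays bounded, then $m$ is eventually constant. In either case, some counter $e_j$ tends to infinity.

Fix such a $j$, and let $G$ be the union of the stems $F_j$. Then $f$ is non-decreasing on $G$.

For infinite $X$, the set $M(X,S)$ has arbitrarily large members, as one sees by taking a non-decreasing subsequence for each $g\in S$ in turn. So a program that halts once it finds $\ell$ elements in its oracle must be recorded as convergent. Hence $G$ is infinite.

As in Step 4, no step creates new continuations of $(F_j,X,S)$. So all records for stem $j$ are true of $G$, and $G'\le_TP$. ∎

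Taking $C=\emptyset$ and $P'\le_T\emptyset''$ gives a low₂ solution.

### B. Ramsey's theorem for pairs does not imply CNS

The forcing below is Patey's. The only change is to use ordinary hyperimmunity in place of his hypersurjectivity, which makes his separate preservation theorem for $\mathsf{WKL}$ unnecessary.

**Theorem B** [8, Corollary 3.7]. *There is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{RT}^2_2+\mathsf{WKL}$ in which $\mathsf{CNS}$ fails.*

*Proof.* We first build $f\le_T\emptyset'$ with $f(x)\le x$. At stage $\langle i,e\rangle\ge i$, let $x$ be the first point at which $f$ is undefined. If $\varphi_e(x){\downarrow}$, set $f=i$ on $[x,x+\varphi_e(x)]$. Otherwise set $f(x)=i$.

Let $h_i(x)$ be the least $y>x$ with $f(y)\neq i$, and put
$$L(Z)=\{i:\text{no }Z\text{-computable function bounds }h_i\}.$$
By construction, $L(\emptyset)=\mathbb N$.

Suppose $f$ is non-decreasing on an infinite set $H$. Then $H\cap f^{-1}(i)$ is finite for all but at most one $i$, and for each such $i$ the set $H$ computes a bound on $h_i$. So $|L(H)|\le1$.

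By the usual iteration, it now suffices to prove the following: if $L(Z)$ is infinite, then every $Z$-computable instance of $\mathsf{WKL}$ or $\mathsf{RT}^2_2$ has a solution $G$ with $L(Z\oplus G)$ infinite.

The hyperimmune-free basis theorem [4] says that every infinite $Z$-computable binary tree has a path $Y$ such that each $Z\oplus Y$-computable function has a $Z$-computable bound. Iterating it gives a Turing ideal $\mathcal M\ni Z$ that satisfies $\mathsf{WKL}$ and has $L(Z\oplus Y)=L(Z)$ for all $Y\in\mathcal M$. This handles $\mathsf{WKL}$.

Let $c:[\mathbb N]^2\to2$ be $Z$-computable. We may assume that $\mathcal M$ contains no infinite homogeneous set. We build $G_0,G_1$ using conditions $(F_0,F_1,X)$. Here $X\in\mathcal M$ is infinite and lies above the finite sets $F_j$, and $F_j\cup\{y\}$ is homogeneous of colour $j$ for every $y\in X$.

Each $F_j$ can be lengthened. Otherwise every $x\in X$ would have $c(x,y)=1-j$ for almost all $y\in X$, and $X\oplus Z$ would compute an infinite homogeneous set greedily.

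Fix $i\in L(Z)$ and functionals $\Gamma_0,\Gamma_1$ with access to $Z$. For each $n$, ask whether every partition $X=X_0\cup X_1$ admits a $j$ and a finite $E\subseteq X_j$, homogeneous of colour $j$, with $\Gamma_j^{F_j\cup E}(n){\downarrow}$.

- Suppose the answer is no for some $n$. Then $\mathcal M$ contains a partition witnessing this. Passing to an infinite part $X_j$ forces $\Gamma_j^{G_j}(n){\uparrow}$.
- Otherwise, by compactness, $X\oplus Z$ computes a function $t$ such that witnesses always exist with $E\subseteq[0,t(n)]$ and output at most $t(n)$. Choose $n$ with $t(n)<h_i(n)$. Take an infinite $Y\subseteq X\setminus[0,t(n)]$ in $\mathcal M$ on which $c(x,\cdot)$ is constant for each $x\in X\cap[0,t(n)]$. Partition these $x$ according to that constant, and obtain $j$ and $E$. Adding $E$ to $F_j$ and passing to $Y$ forces $\Gamma_j^{G_j}(n)<h_i(n)$.

Treat all triples $(i,\Gamma_0,\Gamma_1)$, and lengthen both stems infinitely often. This gives infinite homogeneous sets $G_0,G_1$ with $L(Z)\subseteq L(Z\oplus G_0)\cup L(Z\oplus G_1)$. One of the two sets on the right is infinite. ∎
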